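\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{fit}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main result}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\PE}{\mathit{PE}}
\newcommand{\CE}{\mathit{CE}}
\newcommand{\VaR}{\mathit{VaR}}
\newcommand{\CVaR}{\mathit{CVaR}}
\newcommand{\LP}{\mathbb{LP}}
\newcommand{\lrp}{\mathit{lrp}}
\newcommand{\freq}{\mathit{freq}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\Until}{\mathbin{\mathrm{U}}}

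\title{A short proof of Skolem-hardness in Markov decision processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decidability of the Skolem and Positivity problems for linear recurrence
sequences is a long-standing open question. Piribauer and Baier reduced both
problems to five problems on Markov decision processes (MDPs): the threshold
problems for partial expectations, conditional expectations, the conditional
value-at-risk of the accumulated weight, and long-run probabilities of
co-safety properties, and qualitative model checking of frequency-LTL. This
paper gives a short, self-contained proof of their theorem. All five
reductions come from one MDP and one formula for the expected absolute value
of its accumulated weight. The only weights are $-1$, $0$ and $+1$, and the
thresholds are constants independent of the sequence.
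\end{abstract}

\section{Introduction}

Markov decision processes (MDPs) model systems in which controlled choices
alternate with random ones \cite{Put94}. A \emph{threshold problem} asks
whether some way of making the choices, a \emph{scheduler}, brings an
objective above a given rational number. For the classical \emph{stochastic
shortest path problem} (SSPP), the objective is the expected weight collected
on the way to a goal state, and linear programming gives the answer.

Several natural variations have resisted solution for integer weights. If the
goal may be missed, one can give the unsuccessful runs value zero or condition
on success, which leads to the \emph{partial} and the \emph{conditional SSPP}
\cite{CFKPS13,BKKW17,PB19}. If bad outcomes are the concern, one can replace
the expectation by the \emph{conditional value-at-risk}, the mean of the worst
$p$-fraction of outcomes \cite{KM18}. Similar difficulties arise without
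weights when one asks how often a path property holds along a run, as in
\emph{long-run probabilities} \cite{BBPS19} and \emph{frequency-LTL}
\cite{FK15,FKK15}.

Piribauer and Baier \cite{PB20} explained these difficulties by showing that
all five problems are at least as hard as the Positivity problem for linear
recurrence sequences, and hence as the Skolem problem. Neither of these two is
known to be decidable (see \cite{OW14,LOW26}).

\paragraph{Contributions.}
We reprove this theorem in the sharper form summarized in
Table~\ref{tab:overview}. Our MDP counts up for a random time $N$ and then
counts down for an independent random time $T$ with the same distribution.
While counting down, it runs a Markov chain that decides whether a fair
$\pm1$ is added to the weight at the end. Adding a fair $\pm1$ to an integer
changes the expected absolute value only if the integer is zero. So the chain
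matters only when $N=T$, and a scheduler that has seen $N$ can bet on the
state of the chain at one exact time. The bet is favorable precisely when the
corresponding term of the sequence is negative.

\begin{table}[ht]
\centering
\caption{Each condition holds in the MDP constructed from a sequence $u$ if
and only if $u$ has a negative term. The automaton $\cA$ and the formula
$\varphi$ are fixed.}
\label{tab:overview}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
problem & condition & proof\\
\hline\hline
partial SSPP & $\PE^{\max}>3/4$ & Thm.~\ref{thm:pe}\\
conditional SSPP & $\CE^{\max}>0$ & Thm.~\ref{thm:ce}\\
conditional value-at-risk & $\CVaR^{\max}_{1/2}(\oplus\goal)>-3/2$
  & Thm.~\ref{thm:cvar}\\
long-run probability & $\LP^{\max}(\cA)>13/28$ & Thm.~\ref{thm:longrun}\\
frequency-LTL & $\Prob^{\max}(G^{>13/28}_{\inf}(\varphi))=1$
  & Thm.~\ref{thm:longrun}\\
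\hline
\end{tabular}
\end{table}

The proof in \cite{PB20} makes the \emph{optimal values} at different weight
levels obey the recurrence. Here the sequence sits in a plain Markov chain,
and a run involves just two decisions. This removes three parts of that proof:
\begin{itemize}
\item the objective-specific gadgets for the initial values, together with the
estimates that identify the optimal actions in them;
\item the computation of the threshold by summing matrix series;
\item the passage through weighted long-run frequencies and the approximation
by finite-memory schedulers.
\end{itemize}
The only substantial result we use without proof is a textbook strong law of
large numbers.

\paragraph{Related work.}
The journal version \cite{PB24} of \cite{PB20} treats further objectives and
improves the presentation. It also uses a recurrence gadget and separate
gadgets for the initial values. We keep several ideas from these two papers:
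a geometrically distributed initial weight followed by a binary choice, two
copies of a state to represent signs, pinning the value-at-risk to zero, and
restarting the MDP to obtain long-run objectives. The count used in
Section~\ref{sec:longrun} is a two-sided partial expectation in the sense of
\cite{PB24}. Comparing partial and conditional expectations at threshold zero
is from \cite{PB19}.

Lemma~\ref{lem:chain} is a version of the known embedding of linear
recurrences into Markov chains, due to Turakainen \cite{Tur69} and Akshay,
Antonopoulos, Ouaknine and Worrell \cite{AAOW15}; see also \cite{Vah23}. We
include its short proof. Chatterjee and Doyen \cite{CD24} use that embedding
to show Positivity-hardness of a problem about stopping-time distributions.
Identity~\eqref{eq:kink} is familiar from the discrete Tanaka formula for
random walks. Our contribution is to combine these ingredients so that the
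accumulated weight selects a single time step of the chain.

\section{Preliminaries}

The definitions agree with those of \cite{PB20}.

\paragraph{MDPs and schedulers.}
An MDP $\cM$ has finitely many states, among them an initial state. Each state
has a label, which is a set of atomic propositions, and a finite nonempty set
of actions. Each action has an integer weight and a rational distribution over
successor states. A state is \emph{absorbing} if its only action is a
self-loop of weight $0$. A scheduler $\sched$ maps each finite path to a
distribution over the actions of its last state, so it may use both memory and
randomization. It induces a probability measure $\Prob^\sched_\cM$ on infinite
paths, with expectation $\E^\sched_\cM$. A superscript $\max$ denotes the
supremum over schedulers.

\paragraph{Partial and conditional SSPP.}
Let $\goal$ be absorbing. The random variable $\oplus\goal$ is the total
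weight of a path if the path reaches $\goal$, and $0$ otherwise. The partial
and the conditional expectation are
\[
\PE^\sched_\cM=\E^\sched_\cM(\oplus\goal),\qquad
\CE^\sched_\cM=\PE^\sched_\cM\,/\,\Prob^\sched_\cM(\Diamond\goal),
\]
the latter for schedulers that reach $\goal$ with positive probability.

\paragraph{Conditional value-at-risk.}
For a random variable $X$ and $p\in(0,1)$, put
$v=\VaR^\sched_p(X)=\sup\{z\in\mathbb{R}:\Prob^\sched(X\le z)\le p\}$ and
\[
\CVaR^\sched_p(X)=\tfrac1p\Bigl(\E^\sched\bigl(X\cdot\mathbf{1}_{X<v}\bigr)
 +\bigl(p-\Prob^\sched(X<v)\bigr)\,v\Bigr).
\]
In the classical SSPP, $\goal$ is reached almost surely and $X=\oplus\goal$.

\paragraph{Long-run probability and frequency-LTL.}
For a path property $\varphi$ and an infinite path $\zeta$, let $Y_i$ be the
indicator of the event that the suffix of $\zeta$ from position $i$ satisfies
$\varphi$. The probability of $\varphi$ under the residual scheduler after the
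prefix $\zeta[0\ldots i]$ is $\E^\sched(Y_i\mid\zeta[0\ldots i])$. Define
\[
\freq_\varphi=\liminf_{n\to\infty}\frac1{n+1}\sum_{i=0}^nY_i,\qquad
\lrp^\sched_\varphi=\liminf_{n\to\infty}\frac1{n+1}
   \sum_{i=0}^n\E^\sched(Y_i\mid\zeta[0\ldots i]).
\]
The long-run probability of $\varphi$ is
$\LP^\sched_\cM(\varphi)=\E^\sched_\cM(\lrp^\sched_\varphi)$. A
nondeterministic finite automaton (NFA) $\cA$ stands for the co-safety
property that some prefix of the label sequence is accepted. The frequency-LTL
formula $G^{>\vartheta}_{\inf}(\varphi)$ holds on a path if
$\freq_\varphi>\vartheta$.

\paragraph{Strong law of large numbers.}
We use the following form \cite[Section VII.9]{Fel71}. Let $(\cF_j)_{j\ge1}$
be a filtration, let $X_j$ be $\cF_{j+1}$-measurable, and suppose
$\sup_j\E(X_j^2)<\infty$. Then
\begin{equation}\label{eq:slln}
\frac1m\sum_{j=1}^m\bigl(X_j-\E(X_j\mid\cF_j)\bigr)\longrightarrow0
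\quad\text{almost surely.}
\end{equation}

\section{Skolem-hardness}

\paragraph{Skolem and Positivity problems.}
A linear recurrence sequence $u=(u_n)_{n\ge0}$ is given by rational initial
values $\beta=(u_0,\dots,u_{k-1})^{\top}$ and a recurrence
$u_{n+k}=\alpha_1u_{n+k-1}+\dots+\alpha_ku_n$ with rational coefficients. The
companion matrix $A\in\mathbb{Q}^{k\times k}$ maps $(u_n,\dots,u_{n+k-1})^\top$
to $(u_{n+1},\dots,u_{n+k})^\top$, so $u_n=(A^n\beta)_1$. The Skolem problem
asks whether some term is zero. The Positivity problem asks whether all terms
are non-negative. As in \cite{PB20,PB24}, we reduce from it in the
complementary form: is some term negative?

The folklore reduction from the first problem to the second is as follows.
Multiplying $A$ and $\beta$ by a common denominator gives an integer sequence
$v$ with the same zeros as $u$, and $v_n=0$ if and only if $v_n^2-1<0$. By the
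Cayley--Hamilton theorem, applied to $(A\otimes A)\oplus(1)$ for the scaled
matrix $A$, the sequence $v_n^2-1$ satisfies a recurrence of order $k^2+1$
that is computable in polynomial time.

\begin{mainresult}[Theorems~\ref{thm:pe}, \ref{thm:ce}, \ref{thm:cvar},
\ref{thm:longrun}]
Each of the five problems in Table~\ref{tab:overview} admits a polynomial-time
reduction from the Positivity problem, and therefore from the Skolem problem.
The reductions use only the weights $-1,0,+1$, and the thresholds, the level
$p$, the NFA and the formula are fixed.
\end{mainresult}

Fix a sequence $u$. All MDPs below are obtained in polynomial time directly
from their descriptions.

\subsection{Partial and conditional SSPP}

We first store $u$ in a Markov chain.

\begin{lemma}\label{lem:chain}
One can compute in polynomial time a rational stochastic matrix $C$ over a
finite set $Q$, two states $q_u,r\in Q$, and a function
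$h\colon Q\to(0,1)\cap\mathbb{Q}$ such that, for all $n\ge0$,
\[
(C^nh)(r)=\tfrac12\qquad\text{and}\qquad
(C^nh)(q_u)=\tfrac12-\varepsilon_nu_n\quad\text{with some }\varepsilon_n>0.
\]
\end{lemma}

\begin{proof}
Let $K$ be $1$ plus the largest absolute value of an entry of $A$ or $\beta$.
On the states $(i,s)\in\{1,\dots,k\}\times\{+1,-1\}$, put
\[
C\bigl((i,s),(j,t)\bigr)=\frac1{2k}\Bigl(1+\frac{stA_{ij}}K\Bigr),\qquad
h(i,s)=\frac12-\frac{s\beta_i}{2K}.
\]
The entries of $C$ are positive, and summing over $t$ and $j$ shows that the
rows sum to $1$. For $z\in\mathbb{Q}^k$ write $\widehat z(i,s)=sz_i$. Then
\[
(C\widehat z\,)(i,s)
=\sum_{j}\sum_{t=\pm1}\frac1{2k}\Bigl(1+\frac{stA_{ij}}K\Bigr)tz_j
=\frac{s\,(Az)_i}{kK},
\]
that is, $C\widehat z=\widehat{Az}/(kK)$. Since
$h=\frac12-\widehat\beta/(2K)$, the claim holds for $q_u=(1,+1)$ with
$\varepsilon_n=1/(2K(kK)^n)$. Finally, add a state $r$ with $C(r,r)=1$ and
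$h(r)=\frac12$.
\end{proof}

The MDP $\cM_u$ is shown in Figure~\ref{fig:mdp}. Its states and actions are
as follows.
\begin{itemize}
\item The initial state $\sinit$ has label $\{a\}$. It moves to itself or to
$c$, with probability $\frac12$ each.
\item The state $c$ has the empty label and two actions: $\tau$ leads to $q_u$
and $\sigma$ leads to $r$.
\item Each $q\in Q$ has label $\{b\}$. It moves to $q'\in Q$ with probability
$\frac12C(q,q')$, to each of $t_{\{a\}},t_{\{b\}}$ with probability
$\frac14h(q)$, and to each of $t_{\{a,b\}},t_\emptyset$ with probability
$\frac14(1-h(q))$.
\item For $X\subseteq\{a,b\}$, the \emph{test state} $t_X$ has label $X$ and
two actions, one leading to $\goal$ and one to $\fail$.
\item The states $\goal$ and $\fail$ are absorbing and labeled with their
names.
\end{itemize}
Every action of a state with label $X$ has weight
$\mathbf{1}_{a\in X}-\mathbf{1}_{b\in X}$. Apart from this, the labels play no
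role until Section~\ref{sec:longrun}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,thick,
  st/.style={draw,circle,minimum size=10mm,inner sep=1pt},
  bx/.style={draw,rounded corners,minimum height=8mm,minimum width=27mm}]
\node[st,label=below:{\small weight $+1$}] (i) at (0,0) {$\sinit$};
\node[st] (c) at (2,0) {$c$};
\node[st] (q) at (4.3,0.75) {$q_u$};
\node[st] (r) at (4.3,-0.75) {$r$};
\node[draw,dashed,rounded corners,fit=(q)(r),inner xsep=5mm,inner ysep=2mm,
      label=above:{\small $q\in Q$},
      label=below:{\small weight $-1$}] (Q) {};
\node[bx,label=above:{\small weight $+1$ or $-1$}] (x) at (9,0.75)
      {$t_{\{a\}}$ or $t_{\{b\}}$};
\node[bx,label=below:{\small weight $0$}] (y) at (9,-0.75)
      {$t_{\{a,b\}}$ or $t_\emptyset$};
\node[st] (g) at (12.3,0.75) {$\goal$};
\node[st] (f) at (12.3,-0.75) {$\fail$};
\path[->]
 (i) edge[loop above] node {$\frac12$} (i)
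 (i) edge node[above] {$\frac12$} (c)
 (c) edge node[above,pos=.35] {$\tau$} (q)
 (c) edge node[below,pos=.35] {$\sigma$} (r)
 (Q.east) edge node[above=2pt] {$\frac{h(q)}2$} (x.west)
 (Q.east) edge node[below=2pt] {$\frac{1-h(q)}2$} (y.west)
 (x.east) edge (g) (x.east) edge (f)
 (y.east) edge (g) (y.east) edge (f);
\end{tikzpicture}
\caption{The MDP $\cM_u$. A state of $Q$ takes a step of $C$ with probability
$\frac12$ and exits otherwise. The two test states in a box are equally
likely. The scheduler decides only in $c$ and in the test state.}
\label{fig:mdp}
\end{figure}

Almost every path spends a finite number $N\ge1$ of steps in $\sinit$ and a
finite number $T\ge1$ of steps in $Q$, and then visits one test state, of
weight $\xi\in\{-1,0,+1\}$. Its total weight is
\[
W=N-T+\xi.
\]
For a scheduler $\sched$, let $x_n\in[0,1]$ be the probability with which it
chooses $\tau$ after the unique path to $c$ with $N=n+1$. Every sequence
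$(x_n)_{n\ge0}$ in $[0,1]$ arises in this way. Put
$\lambda_n=4^{-(n+1)}\varepsilon_n>0$. The next lemma is the core of all five
reductions.

\begin{lemma}\label{lem:key}
For every scheduler $\sched$ of $\cM_u$,
\[
\E^\sched(W)=0\qquad\text{and}\qquad
\E^\sched|W|=\frac32-\sum_{n\ge0}\lambda_nx_nu_n .
\]
\end{lemma}

\begin{proof}
Every state of $Q$ exits with the same probability $\frac12$. Hence $T$ is
independent of $N$ and of the action chosen in $c$, and conditioning on $T$
does not bias the $T-1$ steps of $C$. Both $N$ and $T$ take the value $m\ge1$
with probability $2^{-m}$. It follows that
\begin{equation}\label{eq:law}
\Prob^\sched(N-T=d)=\tfrac13\,2^{-|d|}\quad(d\in\mathbb{Z}),
\qquad\text{so}\qquad \E^\sched|N-T|=\tfrac43 .
\end{equation}
Given $N$ and $T$, the values $\xi=+1$ and $\xi=-1$ are equally likely. This
gives $\E^\sched(W)=0$. Together with the identity
\begin{equation}\label{eq:kink}
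\tfrac12|d+1|+\tfrac12|d-1|=|d|+\mathbf{1}_{d=0}\qquad(d\in\mathbb{Z}),
\end{equation}
it also gives $\E^\sched|W|=\E^\sched|N-T|+\Prob^\sched(N=T,\ \xi\ne0)$.

The event $N=T=n+1$ has probability $4^{-(n+1)}$. Given this event, the path
takes $n$ steps of $C$, starting from $q_u$ with probability $x_n$ and from
$r$ otherwise. If it ends in $q$, then $\xi\neq0$ with probability $h(q)$. By
Lemma~\ref{lem:chain},
\begin{equation}\label{eq:tie}
\Prob^\sched(N=T,\ \xi\ne0)
=\sum_{n\ge0}4^{-(n+1)}\bigl(\tfrac12-x_n\varepsilon_nu_n\bigr)
=\frac16-\sum_{n\ge0}\lambda_nx_nu_n .
\end{equation}
The series converge absolutely because $|\varepsilon_nu_n|<\frac12$. Adding
$\frac43$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:pe}
The supremum $\PE^{\max}_{\cM_u}$ is attained, and it exceeds $3/4$ if and
only if $u$ has a negative term.
\end{theorem}

\begin{proof}
We have $\oplus\goal\le\max(W,0)=\frac12(W+|W|)$. Equality holds if the
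scheduler moves to $\goal$ exactly when $W>0$, which it can do because $W$ is
known in the test state. By Lemma~\ref{lem:key}, the best choice in $c$ is
$x_n=1$ if $u_n<0$ and $x_n=0$ otherwise. Hence
\[
\PE^{\max}_{\cM_u}=\frac34+\frac12\sum_{n\ge0}\lambda_n\max(-u_n,0).\qedhere
\]
\end{proof}

For conditional expectations, we shift the threshold to zero. Let $\cN_u$
extend $\cM_u$ by a new initial state with a single action of weight $0$. It
leads to $\sinit$ with probability $\frac47$. With probability $\frac37$, it
leads to a second new state, which moves to $\goal$ with weight $-1$.

\begin{theorem}\label{thm:ce}
$\CE^{\max}_{\cN_u}>0$ if and only if $u$ has a negative term.
\end{theorem}

\begin{proof}
The schedulers of $\cN_u$ correspond to those of $\cM_u$, and each of them
reaches $\goal$ with probability at least $\frac37$. So $\CE^\sched_{\cN_u}$
has the same sign as
$\PE^\sched_{\cN_u}=\frac47\bigl(\PE^\sched_{\cM_u}-\frac34\bigr)$. Now apply
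Theorem~\ref{thm:pe}.
\end{proof}

\subsection{Conditional value-at-risk for the classical SSPP}

Let $\cK_u$ be the MDP $\cM_{-u}$ for the negated sequence, with $\fail$
merged into $\goal$. Every scheduler reaches $\goal$ almost surely, and
$\oplus\goal=W$.

\begin{theorem}\label{thm:cvar}
In $\cK_u$, we have $\CVaR^{\max}_{1/2}(\oplus\goal)>-3/2$ if and only if $u$
has a negative term.
\end{theorem}

\begin{proof}
Fix a scheduler $\sched$. For $W>0$ it is necessary that $N>T$, or that $N=T$
and $\xi=+1$. By \eqref{eq:law} and $h<1$, this gives
$\Prob^\sched(W>0)<\frac13+\frac13\cdot\frac12=\frac12$. In the same way,
$\Prob^\sched(W<0)<\frac12$. Thus $\VaR^\sched_{1/2}(W)=0$, and
Lemma~\ref{lem:key} for $-u$ yields
\[
\CVaR^\sched_{1/2}(W)=2\,\E^\sched(\min(W,0))=\E^\sched(W)-\E^\sched|W|
=-\frac32+\sum_{n\ge0}\lambda_nx_n(-u_n).
\]
The sum can be made positive exactly when some $u_n$ is negative.
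\end{proof}

\subsection{Long-run probability and frequency-LTL}\label{sec:longrun}

Let $\cL_u$ be $\cM_u$ with the self-loops at $\goal$ and $\fail$ redirected
to $\sinit$. Almost every path of $\cL_u$ splits into infinitely many
\emph{rounds}, each running from $\sinit$ to the next visit of $\goal$ or
$\fail$. A round has $N+T+3$ positions, so its expected length is $7$ under
every scheduler. We use the formula
\[
\varphi=\bigl(a\wedge(\neg\fail\Until\goal)\bigr)\ \vee\
        \bigl(b\wedge(\neg\goal\Until\fail)\bigr).
\]
On the paths of $\cL_u$, it agrees with the co-safety property of the
four-state NFA $\cA$ for the expression
$a\,(\neg\fail)^*\,\goal+b\,(\neg\goal)^*\,\fail$, where a literal stands for
all letters that satisfy it.

Let $\#a$ and $\#b$ be the numbers of positions of a round whose label
contains $a$ and $b$, respectively. The formula $\varphi$ holds exactly at the
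$a$-positions if the round ends in $\goal$, and exactly at the $b$-positions
if it ends in $\fail$. Since $W=\#a-\#b$, it holds at $\#b+\oplus\goal$
positions of the round. The test state carries $b$ with probability $\frac12$
whatever the value of $h$, so $\#b$ has expectation $2+\frac12$. Therefore, if
a round is played according to a scheduler $\sched$ of $\cM_u$, then
\begin{equation}\label{eq:round}
\E^\sched(\text{number of positions of the round satisfying }\varphi)
=\tfrac52+\PE^\sched_{\cM_u}.
\end{equation}
It remains to average over the rounds. Put
$\rho=\frac17\bigl(\frac52+\PE^{\max}_{\cM_u}\bigr)$.

\begin{lemma}\label{lem:average}
Under every scheduler $\sched$ of $\cL_u$, we have
$\freq_\varphi=\lrp^\sched_\varphi\le\rho$ almost surely. Under some
scheduler, both are almost surely equal to $\rho$.
\end{lemma}

\begin{proof}
Let $\cF_j$ be generated by the history up to the start of round $j$. Given
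this history, $\sched$ plays the round according to some scheduler $\sched_j$
of $\cM_u$. Let $\ell_j$ be the length of round $j$. Its conditional
distribution is always that of $N+T+3$, with mean $7$ and finite variance.

We treat both averages at once. Let either $Z_i=Y_i$ for all $i$, or
$Z_i=\E^\sched(Y_i\mid\zeta[0\ldots i])$ for all $i$. Let $R_j$ be the sum of
the $Z_i$ over the positions of round $j$. In both cases, $R_j$ is
$\cF_{j+1}$-measurable and $0\le R_j\le\ell_j$. For $H\in\cF_j$, the event
``$H$ occurs and position $i$ lies in round $j$'' is determined by
$\zeta[0\ldots i]$. Hence $\E^\sched(R_j\mid\cF_j)$ is the same in both cases,
and by \eqref{eq:round} it equals $\frac52+\PE^{\sched_j}_{\cM_u}$.

Applying \eqref{eq:slln} to $\ell_j$ and to $R_j$ gives, almost surely,
\[
\frac1m\sum_{j\le m}\ell_j\to7\qquad\text{and}\qquad
\frac1m\sum_{j\le m}\bigl(R_j-\tfrac52-\PE^{\sched_j}_{\cM_u}\bigr)\to0 .
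\]
Let $m=m(n)$ be such that position $n$ lies in round $m+1$. The first limit
shows that $(n+1)/m\to7$. Moreover, $\sum_{i\le n}Z_i$ lies between
$\sum_{j\le m}R_j$ and $\sum_{j\le m+1}R_j$. So, almost surely,
\[
\liminf_{n\to\infty}\frac1{n+1}\sum_{i\le n}Z_i
=\frac17\,\liminf_{m\to\infty}\frac1m\sum_{j\le m}
 \bigl(\tfrac52+\PE^{\sched_j}_{\cM_u}\bigr).
\]
The right-hand side does not depend on the choice of the $Z_i$ and is at most
$\rho$. It equals $\rho$ if every round is played by the optimal scheduler of
Theorem~\ref{thm:pe}.
\end{proof}

\begin{theorem}\label{thm:longrun}
The following are equivalent: (i) $u$ has a negative term;
(ii) $\LP^{\max}_{\cL_u}(\cA)>13/28$;
(iii) $\Prob^{\max}_{\cL_u}\bigl(G^{>13/28}_{\inf}(\varphi)\bigr)=1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pe}, (i) is equivalent to
$\rho>\frac17\bigl(\frac52+\frac34\bigr)=\frac{13}{28}$. By
Lemma~\ref{lem:average}, we have $\LP^{\max}_{\cL_u}(\cA)=\rho$, and the
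maximal probability in (iii) is $1$ if $\rho>\frac{13}{28}$ and $0$ otherwise.
\end{proof}

This completes the proof of the main result.

\section{Conclusion}

The five hardness results have a common cause: each objective can measure the
expected absolute value of a difference of two counts, and so can detect a tie
between them. One informed choice before a Markov chain is started then
suffices to test any term of a linear recurrence sequence.

The construction adapts to other objectives. For example, change the weight of
$t_{\{a\}}$ in $\cM_u$ to $-1$. By \eqref{eq:law} and \eqref{eq:tie}, the
accumulated weight then drops below zero with probability
$\frac12-\sum_n\lambda_nx_nu_n$. This recovers the Positivity-hardness of
maximal termination probabilities in one-counter MDPs \cite{PB24}, with
threshold $\frac12$. As in \cite{PB20}, all thresholds here are strict. The
argument says nothing about the non-strict versions, and it leaves open
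whether the five problems are decidable.

\end{document}
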